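\documentclass{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\FF{\mathbb F}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\H{\operatorname{H}}
\def\M{\operatorname{M}}
\def\Br{\operatorname{Br}}
\def\Pic{\operatorname{Pic}}
\def\PGL{\operatorname{PGL}}
\def\Spec{\operatorname{Spec}}
\def\Ker{\operatorname{Ker}}
\def\pt{\mathrm{pt}}
\def\lra{\longrightarrow}

\begin{document}

\title[Irrational moduli spaces of plane sheaves]
{Unirational moduli spaces of plane sheaves that are not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rationality of the moduli space of semi-stable plane sheaves of multiplicity $d$
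and Euler characteristic $\chi$ whose support moves in a general linear system of dimension $m$.
Let $g$ be the genus of the support. If $d \ge 7$ is prime and $g+(d-3)/2 \le m \le g+d$,
or if $d=6$ and $m=12$, then these spaces are unirational, and they are stably rational
precisely when $d$ and $\chi$ are coprime. For every prime power $d \ge 4$ the relative Jacobian
of a general $g$-dimensional linear system is unirational but not stably rational.
Some of the irrational spaces have trivial Brauer group. For these we apply Milnor operations
to a ramified Brauer class.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Le Potier \cite{lepotier} began the study of the moduli spaces $\M(d,\chi)$ of semi-stable
one-dimensional sheaves on $\P^2(\C)$ with multiplicity $d$ and Euler characteristic $\chi$,
and proved that some of them are rational. Dr\'ezet and Maican \cite{drezet-maican}, for $d=4$,
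and Maican \cite{maican}, for $d=6$, classified the sheaves by their resolutions and obtained
explicit birational models. The rationality problem is hardest when $d$ and $\chi$ have a common factor.
Indeed, $\M(d,0)$ is birational to the space of pairs of $d \times d$-matrices modulo conjugation
\cite{vandenbergh, beauville}. This space is rational for $d \le 5$, stably rational if $d$ divides $420$,
and retract rational if $d$ is prime. These results are due to Procesi, Formanek, Saltman, Katsylo,
Schofield, Bessenrodt--Le Bruyn and Belmans; see \cite{belmans} for the case $d=5$ and for the history.

In this paper we consider the same problem for sheaves whose support moves in a general linear
system of curves of degree $d$. We show that its answer depends on $\chi$, and that in infinitely many
degrees the non-coprime moduli spaces are unirational but not stably rational.
The problem for the complete linear system is not settled here.

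Section 2 contains preliminaries and an irrationality criterion. Section 3 contains the positive results.
In sections 4 and 5 we study the Brauer class that obstructs the existence of a universal sheaf,
and in section 6 we prove irrationality. We first state the results.

\subsection{Notations and conventions}

We work over $\C$ and we assume that $d \ge 4$.
\begin{align*}
g = {} & (d-1)(d-2)/2; \\
\P^N = {} & \text{the space of plane curves of degree $d$, so $N = g+3d-1$;} \\
\Lambda = {} & \text{a general linear subspace of $\P^N$ of dimension $m \ge 3$;} \\
\M_\Lambda(d,\chi) = {} & \text{the preimage of $\Lambda$ under the support map $\M(d,\chi) \to \P^N$;} \\
h = {} & \gcd(d,\chi).
\end{align*}
``General'' refers to a non-empty Zariski open subset of the Grassmannian.
The variety $\M_\Lambda(d,\chi)$ is irreducible of dimension $m+g$.
It is birational to the relative Picard variety of degree $g-1+\chi$ of the smooth curves in $\Lambda$.
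Its birational type depends only on $\pm \chi$ modulo $d$.

A smooth projective variety $X$ has a \emph{decomposition of the diagonal} if the diagonal of $X \times X$
is rationally equivalent to the sum of $X \times \{x\}$ and of a cycle with integer coefficients whose
components do not dominate the first factor. This is a birational property, so it makes sense for any variety.
It holds for retract rational varieties, in particular for stably rational ones,
and it implies that $\Br(X)=0$, cf.\ \cite{ct-pirutka}.

\subsection{Irrationality}

When a prime divisor $p$ of $h$ has been chosen, we denote by $q$ the highest power of $p$ dividing $h$ and we put
\[
e = \frac{d}{q}, \qquad \delta = m-g+1+\frac{d(e-3)}{2}.
\]
The curves in $\Lambda$ that are unions of $q$ curves of degree $e$ form a family of dimension $\delta$,
which is empty if $\delta<0$.

\begin{theorem}
\label{main}
Let $p$ be a prime divisor of $\gcd(d,\chi)$. Assume that one of the following conditions is satisfied:
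\begin{enumerate}
\item[(i)] $\delta \le 0$;
\item[(ii)] $q=p$ and $\delta < 2p^i \le m/(p+1)$ for some integer $i \ge 0$.
\end{enumerate}
Then $\M_\Lambda(d,\chi)$ has no decomposition of the diagonal.
In particular, it is neither stably rational nor retract rational.
In case \emph{(i)} the Brauer group of a smooth projective model has an element of order $p$.
\end{theorem}

Condition (i) reads $m \le g+d-1$ if $d=q$, and $m \le g+q-1$ if $d=2q$.
Condition (ii) holds with $i=0$ if $d=p\ge 7$, $\chi=0$ and $m=g+d$.
It holds with $i=1$ if $d=3p \ge 9$, $\chi=p$ and $g \le m \le g+2p-2$.
It also allows $e$ to be arbitrarily large: take $p \ge 5$, $\chi=p$, $m=g$, $i=2$,
and let $e$ be the largest integer such that $e(e-3)<4p$.
In \ref{brauer} we show that the Brauer group vanishes in infinitely many of the cases covered by (ii).

\subsection{Unirationality and the dependence on $\chi$}

\begin{theorem}
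\label{positive}
Assume that $m \ge g$.
\begin{enumerate}
\item[(i)] $\M_\Lambda(d,1)$ is rational.
\item[(ii)] $\M_\Lambda(d,\chi)$ is unirational, except possibly when $m=g$, $d \equiv 2 \bmod 4$ and $\chi$ is even.
\item[(iii)] If $\gcd(d,\chi)=1$, then $\M_\Lambda(d,\chi)$ has a decomposition of the diagonal.
If, moreover, $1 \le \chi \le m-g+1$, then it is stably rational.
\end{enumerate}
\end{theorem}

We may always arrange that $0 \le \chi \le d/2$. The two theorems then give the following.

\begin{corollary}
Assume that $d \ge 7$ is prime and $g+(d-3)/2 \le m \le g+d$, or that $d=6$ and $m=12$.
Then $\M_\Lambda(d,\chi)$ is unirational for every $\chi$.
It is stably rational if and only if $\gcd(d,\chi)=1$.
\end{corollary}

This contrasts with the theorem of Maulik and Shen \cite{maulik-shen}, by which the direct image on $\P^N$
of the intersection complex of $\M(d,\chi)$ does not depend on $\chi$.
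Taking $\chi=1-g$, respectively $\chi=0$, in \ref{main}(i) and \ref{positive}(ii), we obtain two series
of counterexamples to the L\"uroth problem.

\begin{corollary}
Let $d \ge 4$ be a prime power. The following varieties are unirational but not stably rational:
\begin{enumerate}
\item[(i)] the relative Jacobian of a general $g$-dimensional linear system of plane curves of degree $d$;
\item[(ii)] the quotient by conjugation of the variety of pairs $(A,B)$ of $d \times d$-matrices for which the
coefficients of $\det(xA+yB+zI)$ satisfy $c$ general linear equations, where $2d \le c \le 3d-1$.
\end{enumerate}
\end{corollary}

\subsection{Sheaves supported on sextics}

Table 1 shows the outcome for the four moduli spaces studied in \cite{maican}.
An entry (i) or (ii) means that $\M_\Lambda(6,\chi)$ is not stably rational by that part of Theorem \ref{main}.
A question mark means that we do not know the answer.

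\begin{table}[!ht]{Table 1. Summary for $\M_\Lambda(6,\chi)$.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline \hline
$\chi$ & $p$ & $m=10$ & $m=11$ & $m=12$ & $m=13$ \\
\hline
$1$ & & rational & rational & rational & rational \\
$2$ & $2$ & (ii), $i=0$ & ? & (ii), $i=1$ & ? \\
$3$ & $3$ & (i) & (i) & (i) & (ii), $i=0$ \\
$0$ & $3$ & (i) & (i) & (i) & (ii), $i=0$ \\
\hline \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Relation to earlier work}

The obstruction in \ref{main}(i) is that of Artin and Mumford \cite{artin-mumford}.
The closest earlier example known to us is the elliptic threefold of Dolgachev and Gross \cite{dolgachev-gross},
which arises from a net of cubics. Ottem and Rennemo \cite{ottem-rennemo} obtained Brauer classes on linear
sections of singular quotients, and we borrow from them the idea of proving non-vanishing by a Lefschetz theorem.
Our linear sections usually meet the singular locus, so we need to know where the class ramifies.

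For $\delta>0$ the class is ramified. However, its residues all come from one variety of dimension $\delta$,
so they lift to a connective Morava K-theory. This is enough to extend a Milnor operation of the class
over a smooth projective model. The idea of testing such an extension by Steenrod operations comes from
Benoist and Ottem \cite{benoist-ottem}; the case $i=0$ of Lemma \ref{unstable} is essentially their obstruction
to strong coniveau.

\section{Preliminaries}

\subsection{The Brauer class}
\label{class}

Our reference for Brauer groups, residues and purity is \cite{ct-skorobogatov}.
We identify $\mu_q$ with $\Z/q$, and \'etale cohomology with finite coefficients with singular cohomology.

Let $K$ be the function field of $\M_\Lambda(d,\chi)$. The generic point gives a smooth plane curve $C$ over $K$
and a point $L \in \Pic_{C/K}(K)$ of degree $g-1+\chi$. Consider the exact sequence
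\[
\Pic(C) \lra \Pic_{C/K}(K) \lra \Br(K) \lra \Br(C).
\]
Let $\alpha \in \Br(K)$ be the image of $L$. It vanishes in $\Br(K(C))$, and it is also the image of $L(n)$ for every $n$.
The effective divisors in the class $L(n)$, if there are any, form a Severi--Brauer variety with class $\pm\alpha$.
For large $n$ this variety has dimension $nd+\chi-1$, hence $(nd+\chi)\alpha=0$. Thus $h\alpha=0$.
We put
\[
\beta = (h/q)\,\alpha, \qquad \text{so that} \qquad q\beta=0.
\]

\subsection{Milnor operations and Morava K-theory}

Unless other coefficients are indicated, $\H^*$ denotes singular cohomology with coefficients in $\FF_p$.
The Milnor operation $Q_i$ has degree $2p^i-1$, cf.\ \cite{milnor}. Here $Q_0$ is the Bockstein and
\[
\tag{2.2.1}
Q_{i+1} = P^{p^i} Q_i - Q_i P^{p^i},
\]
where $P^j$ means $\operatorname{Sq}^{2j}$ if $p=2$. Recall that $P^j$ vanishes on classes of degree less than $2j$.
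The $Q_i$ are graded derivations. They annihilate the Chern classes and the Thom classes of complex vector bundles,
so they commute with push-forward along proper morphisms of smooth varieties.
If $a$ has degree $1$, then $Q_0a$ is the reduction of a torsion first Chern class and $Q_ia=(Q_0a)^{p^i}$.
Hence, for classes $a$, $b$ of degree $1$ with $x=Q_0a$, $y=Q_0b$, we have
\[
\tag{2.2.2}
Q_{i+1}Q_i(ab) = x^{p^i}y^{p^{i+1}} - x^{p^{i+1}}y^{p^i}.
\]

Fix $i \ge 0$. If $i \ge 1$, let $k$ be the connective Morava K-theory $k(i)$, whose coefficients are $\FF_p[v]$
with $v$ of degree $2-2p^i$. If $i=0$, let $k$ be integral cohomology and let $v=p$.
There is a cofibre sequence of $MU$-module spectra giving a long exact sequence
\[
\tag{2.2.3}
\cdots \lra k^{j+2p^i-2} \stackrel{v}{\lra} k^j \stackrel{\rho}{\lra} \H^j \stackrel{\partial}{\lra} k^{j+2p^i-1}
\stackrel{v}{\lra} \cdots,
\]
and $\rho\,\partial$ is a non-zero multiple of $Q_i$, cf.\ \cite{wuergler} and chapter V of \cite{ekmm}.
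In particular, $Q_i\rho=0$. The theory $k$ has Thom isomorphisms for complex vector bundles and proper push-forwards,
and these commute with $v$ and $\rho$.

\subsection{An irrationality criterion}

\begin{lemma}
\label{unstable}
Let $X$ be a smooth projective variety with a decomposition of the diagonal.
If $w \in \H^{2p^i+1}(X)$ and $Q_iw=0$, then $Q_{i+1}w=0$.
\end{lemma}

\begin{proof}
Write the class of the diagonal as $[X \times \{x\}] + \sum n_j[R_j]$, where the subvarieties $R_j$ do not dominate
the first factor. Let $V_j$ be a resolution of the first projection of $R_j$, with morphism $g_j \colon V_j \to X$.
Choose a resolution $R_j'$ of $R_j$ on which the first projection lifts to a morphism $f_j \colon R_j' \to V_j$.
Let $f_j' \colon R_j' \to X$ be the second projection. Letting the diagonal act on $w$ we get
\[
w = \sum n_j\, g_{j*}(u_j), \qquad u_j = f_{j*}f_j'^*(w) \in \H^*(V_j).
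\]
We have $Q_iu_j=0$. As $\dim V_j<\dim X$, the degree of $u_j$ is at most $2p^i-1$, so $P^{p^i}u_j=0$.
From (2.2.1) we get $Q_{i+1}u_j=0$, hence $Q_{i+1}w=0$.
\end{proof}

\begin{prop}
\label{criterion}
Let $X$ be a smooth projective variety with a decomposition of the diagonal. Let $D \subset X$ be a reduced divisor
with smooth components $D_j$, let $U=X \setminus D$ and let $\eta \in \H^2(U)$.
Assume that, for every $j$, the residue of $\eta$ along $D_j$ agrees on a dense open subset of $D_j$
with $\rho(\psi_j)$ for some $\psi_j \in k^1(D_j)$. Then $Q_{i+1}Q_i\eta=0$.
\end{prop}

\begin{proof}
Let $\eta' \in \H^3(X,U)$ be the coboundary of $\eta$. The singular locus $D'$ of $D$ has codimension at least $2$ in $X$,
so the map
\[
\H^3(X,U) \lra \H^3(X \setminus D',U) \simeq \bigoplus_j \H^1(D_j \setminus D')
\]
is injective. It sends $\eta'$ to the collection of residues of $\eta$.
On $\H^1$ of a smooth variety, restriction to a dense open subset is injective.
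Thus $\eta'$ is the sum of the Gysin images of the classes $\rho(\psi_j)$, so it belongs to $\rho(k^3(X,U))$.
It follows that $\partial\eta'=0$.

Up to sign, $\partial\eta'$ is the coboundary of $\partial\eta \in k^{2p^i+1}(U)$.
Hence $\partial\eta$ is the restriction of a class $\widetilde{w} \in k^{2p^i+1}(X)$.
The class $w=\rho(\widetilde{w})$ satisfies $Q_iw=0$, and its restriction to $U$ is $Q_i\eta$ up to a unit.
We conclude by \ref{unstable}.
\end{proof}

\section{Unirationality}

\subsection{Effective divisors}

Let $\Lambda^\circ \subset \Lambda$ be the open set of smooth curves. Let $J^n$ be the relative Picard variety of degree $n$
over $\Lambda^\circ$. Let $S^n$ be the variety of pairs $(C,E)$, where $C \in \Lambda^\circ$ and $E$ is an effective divisor
of degree $n$ on $C$.

\begin{lemma}
\label{divisors}
Assume that $1 \le \chi \le m-g+1$ and put $n=g-1+\chi$. Then $S^n$ is rational, and the generic fibre of $S^n \to J^n$
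is a Severi--Brauer variety of dimension $\chi-1$ with class $\pm\alpha$.
\end{lemma}

\begin{proof}
The variety $S^n$ is irreducible. On a curve $C \in \Lambda^\circ$ the equations of the members of $\Lambda$ give an
$m$-dimensional space of sections of $\O_C(d)$. As $n \le m$, a general divisor $E$ of degree $n$ on $C$ imposes
independent conditions on $\Lambda$. Therefore $S^n$ is birational to the projectivisation of a vector bundle
of rank $m+1-n$ over an open subset of the Hilbert scheme of $n$ points in $\P^2$. This Hilbert scheme is rational.
The second statement follows from subsection \ref{class}, because a general line bundle of degree $n \ge g$ is non-special.
\end{proof}

\subsection{Proof of Theorem \ref{positive}}

Part (i) is the case $\chi=1$ of \ref{divisors}; it says that $J^g$ is rational.
If $h=1$, then $\alpha=0$, so \ref{divisors} also gives the second statement of (iii).

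We have $J^n \simeq J^{n+d}$. For $l \ge 1$, raising to the $l$-th power is a finite surjective morphism $J^n \to J^{ln}$
of degree $l^{2g}$. Thus $J^n$ is unirational whenever $\gcd(g,d)$ divides $n$.
From the relation $2g=d(d-3)+2$ we see that $\gcd(g,d)$ is $2$ if $d \equiv 2 \bmod 4$, and is $1$ otherwise.
This proves (ii), unless $d \equiv 2 \bmod 4$ and $\chi$ is even. In that case $g+1$ is prime to $d$.
If $m>g$, then $J^{g+1}$ is unirational by \ref{divisors}, and it dominates every $J^n$.

Finally, assume that $h=1$ and put $n=g-1+\chi$. Every odd prime divisor of $d$ divides $g-1$.
If $d$ is even, then $n$ and $g$ have the same parity, and they are odd when $4$ divides $d$.
Hence $\gcd(n,d)=\gcd(g,d)$. We can therefore find $l \ge 1$, prime to $d'=d/\gcd(g,d)$, such that
\[
n \equiv lg \equiv (l+d')g \mod d.
\]
Thus $J^n$ is dominated by the rational variety $J^g$ through maps of coprime degrees $l^{2g}$ and $(l+d')^{2g}$.
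A unirational parametrisation of degree $t$ gives a decomposition of $t$ times the diagonal.
It follows that $J^n$ has a decomposition of the diagonal. \qed

\section{The ramification of the Brauer class}

\subsection{Split curves}

Let $\P^r$ be the space of plane curves of degree $e$, so $r=e(e+3)/2$.
Addition of curves is a finite morphism $(\P^r)^q \to \P^N$. Let $\widetilde{Y}$ be the preimage of $\Lambda$
and let $\Sigma \subset \Lambda$ be the image of $\widetilde{Y}$.
Put $c=N-m$ and note that $qr-c=\delta$. If $\delta<0$, then $\widetilde{Y}$ is empty.
Otherwise, by Bertini's theorem, it is a smooth complete intersection of ample divisors, of dimension $\delta$.
It is connected if $\delta \ge 1$. The group $\Z/q$ acts on $\widetilde{Y}$ by permuting the factors cyclically.

\begin{lemma}
\label{nofixed}
Under either condition of Theorem \ref{main}, no point of $\widetilde{Y}$ is fixed by $\Z/q$.
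\end{lemma}

\begin{proof}
The $q$-fold multiples of curves of degree $e$ form a subvariety of $\P^N$ of dimension $r$,
so it is enough to show that $c>r$. In case (i) we have $c \ge qr$. In case (ii) we have
\[
(p+1)(pr-c) = (p+1)\delta < m = N-c \le p^2r-c,
\]
hence $pr<pc$.
\end{proof}

Assume that we are in case (ii) and that $\delta \ge 1$. Then $\Z/p$ acts freely on $\widetilde{Y}$.
Let $Y$ be the quotient and let $\tau \in \H^1(Y)$ be the class of the covering.

\begin{lemma}
\label{lift}
The class $\tau$ belongs to $\rho(k^1(Y))$.
\end{lemma}

\begin{proof}
We first show that $Q_i\tau \in \H^{2p^i}(Y)$ vanishes. By Poincar\'e duality it is enough to show that it is orthogonal
to every $\gamma \in \H^{2\delta-2p^i}(Y)$. By hypothesis $2\delta-2p^i<\delta$.
The Lefschetz hyperplane theorem for $\widetilde{Y} \subset (\P^r)^p$ shows that $\gamma$ comes from the
$\Z/p$-equivariant cohomology of $(\P^r)^p$. The integral cohomology of $(\P^r)^p$ lies in even degrees and is a permutation
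module for $\Z/p$. Such modules have no odd group cohomology, so the integral equivariant cohomology also lies in even degrees.
Thus $\gamma$ is the reduction of an integral class. On the other hand, $Q_i\tau=(Q_0\tau)^{p^i}$ is the reduction of a torsion class.
Their product vanishes because $\H^{2\delta}(Y,\Z)$ is torsion-free.

From (2.2.3) we now get $\partial\tau=v\xi$ for some $\xi \in k^{4p^i-2}(Y)$. By hypothesis $2\delta \le 4p^i-2$.
If the inequality is strict, then $\xi=0$, because $k$ is connective. Otherwise the push-forward
$k^{2\delta}(Y) \to k^0(\pt)$ is an isomorphism. We have $v^2\xi=v\,\partial\tau=0$, and $v$ is injective on $k^*(\pt)$,
so again $\xi=0$. Thus $\partial\tau=0$.
\end{proof}

\subsection{Residues}

Let $X$ be a smooth projective model of $\M_\Lambda(d,\chi)$ on which the support map is a morphism $\pi \colon X \to \Lambda$.

\begin{prop}
\label{residue}
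Let $D \subset X$ be a prime divisor with function field $\kappa$. Let $G$ be the absolute Galois group of $\kappa$
and let $\psi \colon G \to \Z/q$ be the residue of $\beta$ along $D$. Assume that $\psi$ is surjective and let
$\kappa'/\kappa$ be the corresponding cyclic extension. Then there is a $\Z/q$-equivariant morphism
$\Spec\kappa' \to \widetilde{Y}$ over $\Lambda$. In particular, $\pi(D) \subset \Sigma$.
\end{prop}

\begin{proof}
Let $R$ be the local ring of $X$ along $D$. The morphism $\pi$ extends $C$ to a flat family of curves
$\mathcal{C} \subset \P^2_R$, which is an integral scheme with function field $K(C)$. Let $C_0$ be its closed fibre.

Consider an irreducible component $B$ of $C_0$, of multiplicity $\mu$. Let $w$ run over the discrete valuations of $K(C)$
given by the points of the normalisation of $\mathcal{C}$ above the generic point of $B$.
Let $e_w$ be the ramification index of $w$ over $R$ and let $f_w=[\kappa(w):\kappa(B)]$.
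According to \cite{fulton}, example 1.2.3, we have $\sum e_wf_w=\mu$.
The residue at $w$ of the image of $\beta$ in $\Br(K(C))$ is $e_w\psi_{\kappa(w)}$.
This image is zero, so $e_w\psi_{\kappa(w)}=0$. Taking corestrictions to $\kappa(B)$ and adding, we get $\mu\psi_{\kappa(B)}=0$.

Choose a geometric component $B_1$ of $B$ and let $G_1 \subset G$ be its stabiliser.
We have shown that $\mu\psi$ vanishes on $G_1$, that is, the order $q_B$ of $\psi(G_1)$ divides $\mu$.
Let $B'$ be the sum of the distinct conjugates of $B_1$ under $\Ker(\psi)$. This curve is defined over $\kappa'$
and its stabiliser in $\Z/q$ is $\psi(G_1)$. Hence the sum of the $q$ conjugates of $(\mu/q_B)B'$ is $\mu B$.
Adding over all $B$, we obtain a plane curve $C'$ over $\kappa'$ whose $q$ conjugates add up to $C_0$.
Its degree is $d/q=e$. The tuple of its conjugates is the required point of $\widetilde{Y}(\kappa')$.
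\end{proof}

\section{The non-vanishing of the Brauer class}

\subsection{The Quot scheme}

Fix a large integer $n$ and put $\nu=nd+\chi$. Let $\mathcal{Q}$ be the open subset of the Quot scheme of
$\C^\nu \otimes \O(-n)$ given by semi-stable quotients $\F$, with invariants $d$ and $\chi$, for which
$\C^\nu \to \H^0(\P^2,\F(n))$ is an isomorphism. It is smooth and irreducible of dimension $d^2+\nu^2$,
and $\M(d,\chi)$ is its good quotient by $\PGL_\nu$, cf.\ \cite{lepotier}.
Let $\mathcal{Q}_\Lambda$ be the preimage of $\Lambda$ under the support map. It is smooth by Bertini's theorem.

\begin{lemma}
\label{lefschetz}
The fibres of $\mathcal{Q} \to \P^N$ have dimension $\dim\mathcal{Q}-N$.
The inclusion $\mathcal{Q}_\Lambda \subset \mathcal{Q}$ is $m$-connected.
\end{lemma}

\begin{proof}
The stack of semi-stable sheaves with given Euler characteristic and given support of degree $d$
has dimension at most $g-1$. This is corollary 1.3 of \cite{yuan}; see also \cite{maulik-shen}.
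Thus the fibres have dimension at most $g-1+\nu^2=\dim\mathcal{Q}-N$, and equality follows.

We now use the Lefschetz theorem with large fibres from \cite{goresky-macpherson}, part II, section 1.1,
in the following special case. Consider a morphism, not necessarily proper, from a smooth connected variety $V$ to $\P^N$,
all of whose non-empty fibres have dimension $\dim V-N$. Then the inclusion in $V$ of the preimage of a general linear
subspace of dimension $m$ is bijective on $\pi_j$ for $j<m$ and surjective on $\pi_m$.
\end{proof}

\subsection{An action of $\Z/q \times \Z/q$}
\label{action}

Let $\Gamma=\Z/q \times \Z/q$, with generators $\gamma_1$, $\gamma_2$, and let $\zeta=\exp(2\pi\sqrt{-1}/q)$.
Write $\C^\nu=\C^q \otimes \C^{\nu/q}$. Embed $\Gamma$ in $\PGL_\nu$ by letting $\gamma_1$ act on $\C^q$ as
$\operatorname{diag}(1,\zeta,\ldots,\zeta^{q-1})$ and $\gamma_2$ as the cyclic permutation of the coordinates.
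For $s \ge 1$ let $\Gamma$ act freely on
\[
W=(\C^s \setminus \{0\}) \times (\C^s \setminus \{0\}),
\]
where $\gamma_j$ multiplies the $j$-th factor by $\zeta$. Consider the smooth connected variety
\[
Z=(\mathcal{Q}_\Lambda \times W)/\Gamma.
\]
It dominates $\M_\Lambda(d,\chi)$. The covering $\mathcal{Q}_\Lambda \times W \to Z$ is given by two classes
$a,b \in \H^1(Z,\Z/q)$.

\begin{prop}
\label{test}
\begin{enumerate}
\item[(i)] The images of $\beta$ and of $ab$ in $\Br(\C(Z))$ agree up to a unit of $\Z/q$.
\item[(ii)] Assume that $s \ge m$. For every abelian group $A$ and every $j \le m$ the map $\H^j(\Gamma,A) \to \H^j(Z,A)$ is injective.
\item[(iii)] The class $\beta$ has order $q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The generic fibre of $\mathcal{Q}_\Lambda \to \M_\Lambda(d,\chi)$ is the $\PGL_\nu$-torsor of trivialisations of the
Severi--Brauer variety $|L(n)|$. Over $\C(Z)$ this torsor is induced from the $\Gamma$-torsor $\mathcal{Q}_\Lambda \times W \to Z$.
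The matrices representing $\gamma_1$ and $\gamma_2$ have order $q$ and commute up to $\zeta^{\pm1}$.
Hence $\alpha$ pulls back to the symbol $\pm ab$. The factor $h/q$ is prime to $p$.

(ii) Choose a semi-stable sheaf $\F_0$ of multiplicity $e$ and Euler characteristic $\chi/q$, together with a basis of
$\H^0(\P^2,\F_0(n))$. Then $\C^q \otimes \F_0$ gives a point of $\mathcal{Q}$ fixed by $\Gamma$.
Thus the projection $(\mathcal{Q} \times W)/\Gamma \to W/\Gamma$ has a section. Consider the maps
\[
\H^j(\Gamma,A) \lra \H^j(W/\Gamma,A) \lra \H^j((\mathcal{Q} \times W)/\Gamma,A) \lra \H^j(Z,A).
\]
The first is injective because $W$ is $(2s-2)$-connected. The second is injective because of the section.
The third is injective by \ref{lefschetz}.

(iii) Take $s \ge m$. The group $\Br(Z)$ injects into $\Br(\C(Z))$. The natural map $\Br(Z) \to \H^3(Z,\Z)$ sends the symbol $ab$
to its integral Bockstein, which is the pull-back of a generator of $\H^3(\Gamma,\Z) \simeq \Z/q$.
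As $m \ge 3$, this class has order $q$ by (ii).
\end{proof}

\section{Irrationality}

\subsection{Proof of Theorem \ref{main}}

Choose a smooth projective model $\pi \colon X \to \Lambda$ of $\M_\Lambda(d,\chi)$ such that $D=\pi^{-1}(\Sigma)$
is a divisor, possibly empty, with smooth components $D_j$.

Assume first that $\delta \le 0$. Then $\widetilde{Y}$ is finite. The image of an equivariant morphism
$\Spec\kappa' \to \widetilde{Y}$ as in \ref{residue} would be a fixed point, which is excluded by \ref{nofixed}.
Thus no residue of $\beta$ is surjective, so all residues of $(q/p)\beta$ vanish.
By purity $(q/p)\beta$ belongs to $\Br(X)$. It has order $p$ by \ref{test}(iii). This proves case (i).

Assume now that condition (ii) holds. We may suppose that $\delta \ge 1$. Put $U=X \setminus D$.
As $q=p$, every non-zero residue is surjective. From \ref{residue} and from purity we get $\beta \in \Br(U)$.
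Using the Kummer sequence, lift $\beta$ to a class $\eta \in \H^2(U)$.

We check the hypothesis of \ref{criterion} on the residues. Suppose that the residue of $\eta$ along $D_j$ is not zero.
By \ref{residue}, it is the pull-back of $\pm\tau$ under a rational map $D_j \dashrightarrow Y$.
Resolve this map to a morphism $D_j' \to Y$, where $D_j'$ is smooth and $D_j' \to D_j$ is projective and birational.
According to \ref{lift}, $\pm\tau$ lifts to $k^1(Y)$. Pull this lift back to $D_j'$ and push it forward to $D_j$.
We obtain a class $\psi_j \in k^1(D_j)$ as required.

Suppose that $X$ has a decomposition of the diagonal. Then, by \ref{criterion},
\[
Q_{i+1}Q_i\eta=0 \quad \text{in} \quad \H^t(U), \qquad \text{where} \quad t=2p^i(p+1) \le m.
\]
Let $Z$ be the variety from subsection \ref{action}, with $s \ge m$, and let $Z^\circ \subset Z$ be the preimage of
$\Lambda \setminus \Sigma$. Since $U$ is proper over $\Lambda \setminus \Sigma$, there is a proper birational morphism
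$\sigma \colon Z' \to Z^\circ$, with $Z'$ smooth, such that the rational map $Z' \dashrightarrow U$ is a morphism $f$.
By \ref{test}(i), the class $\sigma^*(ab)$ and a non-zero multiple of $f^*\eta$ have the same image in $\Br(Z')$.
Their difference is the first Chern class of a line bundle, which is annihilated by $Q_i$. Hence
\[
\sigma^*Q_{i+1}Q_i(ab)=0.
\]

The map $\sigma^*$ is injective, because $\sigma_*\sigma^*$ is the identity.
By \ref{lefschetz}, the complement of $Z^\circ$ in $Z$ has real codimension at least $2(m-\delta)$.
This exceeds $t$, because $\delta<m/3$. Thus $\H^t(Z) \to \H^t(Z^\circ)$ is injective.
Applying \ref{test}(ii) and formula (2.2.2) we deduce that
\[
x^{p^i}y^{p^{i+1}} - x^{p^{i+1}}y^{p^i}=0 \quad \text{in} \quad \H^t(\Gamma,\FF_p),
\]
where $x$, $y$ are the Bocksteins of the two generators of $\H^1(\Gamma,\FF_p)$.
This is a contradiction, since $x$ and $y$ generate a polynomial subring of $\H^*(\Gamma,\FF_p)$. \qed

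\subsection{Irrational spaces with trivial Brauer group}

\begin{prop}
\label{brauer}
Assume that $\gcd(d,\chi)=p$, that $\delta \ge 1$ and that $1 \le \chi \le m-g+1$.
Then $\Br(X)=0$ for every smooth projective model $X$ of $\M_\Lambda(d,\chi)$.
\end{prop}

\begin{proof}
A class in $\Br(X)$ pulls back to an unramified class on the rational variety $S^{g-1+\chi}$ of \ref{divisors},
so it vanishes there. By Amitsur's theorem it is a multiple of $\alpha$.
As $\alpha=\beta$ has order $p$, it remains to show that $\beta \notin \Br(X)$.

Let $T \subset \mathcal{Q}_\Lambda$ be the set of direct sums of $p$ quotients
$\C^{\nu/p} \otimes \O(-n) \to \F_j$, where $\F_j$ is a line bundle of Euler characteristic $\chi/p$
on a smooth curve $C_j$ of degree $e$, and $(C_1,\ldots,C_p) \in \widetilde{Y}$.
It is smooth, with connected fibres, over a dense open subset of $\widetilde{Y}$. Hence $T$ is irreducible.
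It is invariant under $\Gamma$, and $\gamma_1$ acts trivially on it.

Construct $Z$ with $s=1$, and let $w_1$, $w_2$ be the coordinates on $W$.
Suppose that $\beta \in \Br(X)$. By \ref{test}(i), the symbol $ab$ is then unramified on $\C(Z)$,
so it extends to a smooth compactification of $Z$. Its restriction to the subvariety
\[
(T \times W)/\Gamma \simeq \C^* \times (T \times \C^*)/\langle\gamma_2\rangle
\]
is therefore unramified as well. The coordinate on the first factor is $w_1^p$, and $a$ is its Kummer class.
The residue of $ab$ along $w_1^p=0$ is, up to sign, the class of the covering
$T \times \C^* \to (T \times \C^*)/\langle\gamma_2\rangle$. It is not zero, because $T$ is irreducible.
This is a contradiction.
\end{proof}

Thus the following varieties are unirational, are not stably rational, and have smooth projective models with trivial
Brauer group: $\M_\Lambda(p,0) \simeq \M_\Lambda(p,p)$ for $p \ge 7$ and $m=g+p$;
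$\M_\Lambda(3p,p)$ for $p \ge 3$ and $g+p-1 \le m \le g+2p-2$;
$\M_\Lambda(6,2)$ for $m=12$; and $\M_\Lambda(6,3)$ for $m=13$.

\end{document}
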